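\documentclass[11pt]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\B{\mathbf{B}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{What Privacy-Aware Choice Reveals in Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cummings, Echenique and Wierman showed that nothing can be learned about the preferences of a privacy-aware consumer who expects her choices to be taken at face value. We determine what can be learned when her expectation about the observer's inferences is correct. For choice from menus, the equilibria are exactly the default rules: one option reveals nothing, and any other reveals only that it is preferred to that option. This gives testable implications and a sharp description of the preferences consistent with the data. We then let the observer design an arbitrary finite experiment, and require that his reasoning not be circular. Our main theorem says that he can learn preferences to any precision if and only if the set of preferences he initially considers possible has dimension at least two and contains no plane. In that case one experiment with large enough stakes succeeds in all such equilibria, outside a set of preferences of arbitrarily small measure. His conclusions rely on no bound on privacy concerns and no prior over them. If he initially knows nothing, then any number of observed choices reveals at most one linear inequality.
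\end{abstract}

\section{Introduction}

This paper asks what an observer can learn about a consumer who values her privacy, when she knows that she is watched and correctly anticipates what he will conclude. The answer ranges from a single comparison to everything, and we find the exact condition under which it is everything.

We borrow the story of Cummings, Echenique and Wierman~\cite{CEW}. Alice chooses among political blogs while Big Brother (BB) looks on. She has a ranking of the blogs, and she would rather that BB knew less about it than more. She expects him to infer that whatever she picks is better than whatever she passes over. The main result of \cite{CEW} is that every pattern of choices is then compatible with every ranking, so BB learns nothing.

Suppose now that Alice understands this result. If BB learns nothing, she has no reason to hide, and she reads her favorite blog. But then BB does learn her favorite. Neither the expectation that he learns everything nor the expectation that he learns nothing is borne out. To know what surveillance reveals, one has to find the inferences that remain correct once Alice responds to them. We call these \emph{equilibria}.

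We first find all the equilibria of the model in \cite{CEW} (Theorem~\ref{thm:default}). Each menu has exactly one safe option, its \emph{default}. Choosing the default reveals nothing. Choosing any other option reveals that Alice prefers it to the default, and nothing else. Given the defaults, the model is refutable, and the rankings consistent with the data are the linear extensions of an explicit relation (Proposition~\ref{prop:test}).

We then let BB design the scenarios. He may use prices, lotteries and adaptive sequences of menus, while Alice looks ahead and cares about all that he knows at the end. Her tastes are a point in a convex set $\Theta\subseteq\R^k$, which describes what is known about her at the outset. An equilibrium is \emph{cautious} if BB never relies on a conclusion in order to derive it. Every experiment has exactly one cautious equilibrium for each undominated choice of default (Proposition~\ref{prop:exist}). Our main result, Theorem~\ref{thm:main}, is the following.
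\begin{quote}
\emph{BB can learn Alice's tastes to any precision if and only if $k\ge 2$ and $\Theta$ contains no plane. When he can, one experiment does so in every cautious equilibrium.}
\end{quote}
Some qualifications are unavoidable. A consumer who cares enough about privacy takes the default, so the stakes must be large relative to her concerns. The default may also happen to be her favorite option, so a small set of tastes has to be excepted. However, BB need not know how much she cares. When he announces that her tastes lie in a tiny set, he is right whatever her privacy preferences are.

These results have three implications.

First, the impossibility in \cite{CEW} is a consequence of Alice's mistaken expectation. Once that is corrected, monotonicity and separability have empirical content, and no functional form is needed. Indeed, given the defaults, the additive form proposed in \cite{CEW} adds no restriction on choices.

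Second, concern for privacy produces status quo bias. No option in the model is designated as a default, and there is no loss aversion or switching cost. Yet every equilibrium singles out a default that consumers are reluctant to leave.

Third, a little background knowledge can be decisive. Let Alice have unknown values for two goods. If each good may be desirable or undesirable, no experiment reveals more than one linear inequality. If it is known that the first good is desirable, a suitable experiment reveals both values. For a single good, whatever bounds are known, BB only ever learns a one-sided bound.

\section{Modeling equilibrium inference}\label{s.model}

\subsection{The setting}

A consumer (she) chooses in front of an observer (he). She cares about what she gets, and about what he learns of her preferences over the things she might get. He knows that she prefers to reveal less, but not which facts she finds sensitive or how strongly she feels. As in revealed preference theory, he has no prior. He learns a fact when it holds for every consumer who could have made the observed choice.

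The higher order model of \cite{CEW} has a different aim from ours. There the consumer also cares about what is inferred of her privacy preferences, and she believes the observer to be one level less sophisticated than herself. Here the secret is always her preference over objects, and her belief about the observer is correct.

\subsection{Preliminaries}

Let $X$ be a finite set of alternatives and $\B(X)$ the set of binary relations on $X$. A \emph{ranking} is a linear order $\succeq$ on $X$, with strict part $\succ$. Every acyclic relation is contained in the strict part of some ranking. The following preferences are those of \cite{CEW}.

\begin{definition}
A \textbf{separable privacy preference} with ranking $\succeq$ is a linear order $\succeq^*$ on $X\times\B(X)$ such that
\begin{enumerate}[(i)]
\item $(x,B)\succ^*(x,B')$ whenever $B\subsetneq B'$, and
\item $(x,B)\succ^*(y,B)$ if and only if $x\succ y$.
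\end{enumerate}
It is \textbf{additive} if it is represented by $u(x)-\sum_{(z,z')\in B}v(z,z')$ for positive functions $u$ and $v$.
\end{definition}

When we construct $u$ and $v$, we tacitly perturb them to break ties. This preserves any finite list of strict inequalities.

\subsection{The model}

Let $\A$ be a collection of nonempty subsets of $X$, called menus. An \emph{inference rule} $\beta$ assigns a relation $\beta(A,x)\in\B(X)$ to each $A\in\A$ and $x\in A$. It lists the comparisons that the consumer expects to reveal by choosing $x$ from $A$. She \emph{chooses} $x$ from $A$ if
\[
(x,\beta(A,x))\succ^*(y,\beta(A,y))\quad\text{for all } y\in A\setminus\{x\}.
\]
Let $\Phi\beta(A,x)$ be the set of pairs $(y,z)$ such that $y\succ z$ for every separable consumer who chooses $x$ from $A$ under $\beta$. This is what she actually reveals.

\begin{definition}
An inference rule $\beta$ is an \textbf{equilibrium} if $\Phi\beta=\beta$.
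\end{definition}

Three kinds of rules will matter. The \emph{naive} rule, used in \cite{CEW}, has $\beta(A,x)=\{x\}\times(A\setminus\{x\})$. The \emph{blank} rule has $\beta(A,x)=\emptyset$. A \emph{default rule} selects some $d(A)\in A$ in each menu and has
\[
\beta(A,d(A))=\emptyset,\qquad \beta(A,x)=\{(x,d(A))\}\quad\text{for }x\ne d(A).
\]

\section{The rationalizability of choice in equilibrium}\label{s.menus}

We classify the equilibria, and then derive their empirical content.

\subsection{Default rules}

The only firm evidence about a consumer comes from her passing over an option that would have revealed no more than the one she took.

\begin{lemma}\label{lem:menu}
Some separable consumer with ranking $\succeq$ chooses $x$ from $A$ under $\beta$ if and only if $x\succ y$ for every $y\in A\setminus\{x\}$ with $\beta(A,y)\subseteq\beta(A,x)$. The consumer can be taken to be additive. Consequently,
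\begin{equation}\label{eq:Phi}
\Phi\beta(A,x)=\{(x,y): y\in A\setminus\{x\},\ \beta(A,y)\subseteq\beta(A,x)\}.
\end{equation}
\end{lemma}

\begin{proof}
If $y\succ x$ and $\beta(A,y)\subseteq\beta(A,x)$, then
$(y,\beta(A,y))\succeq^*(y,\beta(A,x))\succ^*(x,\beta(A,x))$, so $x$ is not chosen. Conversely, suppose that the condition holds. Represent $\succeq$ by $u:X\to(0,1)$. Let $v$ be very small on $\beta(A,x)$ and equal to $2$ elsewhere. An option $y$ with $\beta(A,y)\subseteq\beta(A,x)$ loses to $x$ because $u(y)<u(x)$. Any other option loses because its privacy cost is at least $2$. Finally, the right side of \eqref{eq:Phi} is a strict partial order, so it is the intersection of its linear extensions.
\end{proof}

The iterates $\Phi^j\beta$ describe successive rounds in which the observer corrects his inferences and the consumer responds. The next result gives all their fixed points and all their cycles.

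\begin{theorem}\label{thm:default}
An inference rule is an equilibrium if and only if it is a default rule. Moreover, for any $\beta$ and any menu with at least two options, either $\Phi^j\beta$ is the same default rule on that menu for all $j\ge2$, or it alternates there between the naive and the blank rule for $j\ge3$.
\end{theorem}

\begin{proof}
The map $\Phi$ acts on each menu separately, and singleton menus are trivial. Fix $A$ with $|A|\ge2$. For $S\subseteq A$, let $\beta_S(A,x)=\{x\}\times(S\setminus\{x\})$. Thus $\beta_A$ is naive, $\beta_\emptyset$ is blank, and $\beta_S$ is a default rule when $|S|=1$.

Suppose that $\beta'(A,x)\subseteq\{x\}\times A$ for all $x$. For $y\ne x$, the inclusion $\beta'(A,y)\subseteq\beta'(A,x)$ then holds exactly when $\beta'(A,y)$ is empty. By \eqref{eq:Phi}, $\Phi\beta'=\beta_S$ with $S=\{y:\beta'(A,y)=\emptyset\}$. Applying this to $\beta'=\Phi\beta$ shows that $\Phi^2\beta=\beta_S$ for some $S$. Applying it to $\beta'=\beta_S$ gives
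\[
\Phi\beta_S=\begin{cases}\beta_A&\text{if }S=\emptyset,\\ \beta_S&\text{if }|S|=1,\\ \beta_\emptyset&\text{if }|S|\ge2.\end{cases}
\]
Both claims follow.
\end{proof}

The identity $\Phi\beta_A=\beta_\emptyset$ is the one-menu form of the impossibility in \cite{CEW}. It is one half of the only nontrivial cycle of $\Phi$. By Lemma~\ref{lem:menu}, Theorem~\ref{thm:default} is unchanged if all consumers are known to be additive.

\subsection{Testable implications}

Fix an equilibrium with defaults $d$, and observed choices $c(A)\in A$ for $A\in\A$. Define
\begin{align*}
R&=\{(c(A),d(A)): A\in\A,\ c(A)\ne d(A)\},\\
R_e&=\{(c(A),y): A\in\A,\ d(A)=e,\ y\in A\setminus\{c(A)\}\}\qquad(e\in X).
\end{align*}

\begin{proposition}\label{prop:test}
The following are equivalent for a ranking $\succeq$.
\begin{enumerate}[(i)]
\item Some separable consumer with ranking $\succeq$ makes the choices $c$.
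\item Some additive consumer with ranking $\succeq$ makes the choices $c$.
\item Every $R_e$ is acyclic, and $R\subseteq{\succ}$.
\end{enumerate}
Hence $c$ is rationalizable if and only if $R$ and all the $R_e$ are acyclic. The rankings consistent with it are then exactly the linear extensions of $R$.
\end{proposition}

\begin{proof}
Clearly (ii) implies (i). Assume (i). An option reveals the same relation in all menus with default $e$. Choices from these menus therefore maximize a single linear order, and $R_e$ is acyclic. Lemma~\ref{lem:menu} gives $R\subseteq{\succ}$.

Assume (iii), and represent $\succeq$ by a positive $u$. For each $e$ let $G_e=\{x:(x,e)\in R\}$, so that $u(x)>u(e)$ on $G_e$. Put $W_e(e)=u(e)$. For $x\in G_e$, choose $W_e(x)$ strictly between $u(e)$ and $\min_{G_e}u$, with these values ordered by a linear extension of $R_e$. For all other $x$, choose $W_e(x)<\min\{u(x),u(e)\}$. Set $v(x,e)=u(x)-W_e(x)>0$ for $x\ne e$, and $v(e,e)=1$. This consumer maximizes $W_e$ in menus with default $e$.

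Consider such a menu $A$. If $c(A)\ne e$, then $c(A)\in G_e$ and it maximizes $W_e$ on $A$ by construction. If $c(A)=e$, then $A$ contains no $x\in G_e$, since otherwise both $(x,e)$ and $(e,x)$ would lie in $R_e$. So $e$ maximizes $W_e$ on $A$.
\end{proof}

Condition (iii) says that the consumer is rational as long as the default stays fixed, and that she leaves a default only for something better.

An outside analyst may not know the defaults. One consumer then cannot refute the model, since $d=c$ is possible, but two consumers facing the same observer can. Let $|X|=n$ and let $\A$ contain all menus. There are $F\ge2^{2^n-n-1}$ choice functions, and equally many default rules. Each default rule admits at most $(n!)^n$ choice functions, as these are determined by linear extensions of the $R_e$. So the fraction of pairs of choice functions that fit a common equilibrium is at most $(n!)^{2n}/F$, which tends to zero.

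Without equilibrium, additivity identifies nothing about the ranking. Under the naive rule, replace $u(x)$ by $u(x)-w(x)$ and $v(x,y)$ by $v(x,y)+w(y)$, where $w$ is any positive function. Every option in $A$ loses the same amount $\sum_{y\in A}w(y)$, so no choice changes. Yet $u-w$, shifted to be positive, can represent any ranking. (The same invariance appears in the context-dependent logit model of \cite{SPU}.)

\section{Designed experiments}\label{s.experiments}

So far the consumer has considered each menu in isolation. We now let the observer design the whole interaction, and we let her care about his final knowledge. This includes the cumulative notion of privacy loss that \cite{CEW} mention and set aside.

\subsection{Cautious equilibria}

The consumer's \emph{taste} is a point $\theta$ in a nonempty open convex set $\Theta\subseteq\R^k$. An \emph{experiment} is a nonempty finite set $M$ of affine functions, called \emph{actions}. Action $m$ gives her the material payoff $m(\theta)$. We write $\{m>b\}$ for $\{\theta\in\Theta:m(\theta)>b(\theta)\}$, and $\max V$ for the pointwise maximum of a set $V$ of actions.

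For instance, $\theta$ may list her values for $k$ goods. A bundle $q$ at price $p$ is then the action $q\cdot\theta-p$. Every experiment has this form, since adding the same function to all actions changes nothing. Alternatively, $\theta\in\R^X$ may be a utility function. She faces a known finite sequence of menus of alternatives or lotteries, each depending on her earlier choices, and maximizes total expected utility. An action is then a complete history of choices, and its payoff is linear in $\theta$. Histories with the same payoff function count as one action.

An inference rule $I$ assigns to each action an open convex set $I(m)\subseteq\Theta$, possibly empty. These are the tastes that the observer considers possible after seeing $m$. A \emph{privacy cost} is a bounded nonnegative function $C$ on such sets, with $C(J)>C(J')$ whenever $J\subsetneq J'$. Consumer $(\theta,C)$ \emph{chooses} $m$ if $m$ is the unique maximizer of $m(\theta)-C(I(m))$. The rule is an \textbf{equilibrium} if, for each $m$, the set $I(m)$ consists exactly of the tastes of the consumers who choose $m$.

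Given $I$, define for $J\subseteq\Theta$
\[
\varphi_m(J)=\{\theta\in\Theta: m(\theta)>b(\theta)\text{ for all } b\ne m\text{ with } I(b)\supseteq J\}.
\]

\begin{lemma}\label{lem:phi}
The tastes of the consumers who choose $m$ form the set $\varphi_m(I(m))$. So $I$ is an equilibrium if and only if $I(m)=\varphi_m(I(m))$ for all $m$.
\end{lemma}

\begin{proof}
If $I(b)\supseteq I(m)$, then $b$ costs no more privacy than $m$, so choosing $m$ requires $m(\theta)>b(\theta)$. Conversely, let $\theta\in\varphi_m(I(m))$. With $\mu$ the standard Gaussian measure, put
\[
C(J)=\lambda\,\mu(\Theta\setminus J)+\Lambda\,\mathbf 1[J\not\supseteq I(m)].
\]
This is a privacy cost, because distinct nested open convex sets differ by a set with nonempty interior. For small $\lambda>0$ and large $\Lambda$, consumer $(\theta,C)$ chooses $m$.
\end{proof}

The first half of the proof uses only that she likes a higher payoff and a larger set. Admitting all such preferences, additive or not, would give the same equilibria.

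Unlike in Section~\ref{s.menus}, an inference can now support itself. Let $\Theta=\R^2$ and $M=\{0,\theta_1,\theta_2,\theta_1+\theta_2\}$, so that she accepts or declines each of two goods. Let $I(0)=\Theta$ and $I(\theta_i)=\{\theta_i>0\}$. We obtain an equilibrium by letting $I(\theta_1+\theta_2)$ be the half-plane $\{\theta_1+\theta_2>0\}$. We obtain another by letting it be the positive quadrant. The argument for the quadrant is that she must like both goods, or she would have taken only one and revealed less. But taking one good reveals less only if we have already granted that taking both reveals the quadrant.

We exclude such arguments by having the observer start from ignorance. The map $\varphi_m$ is monotone and takes finitely many values. So the sequence
\begin{equation}\label{eq:seq}
J^0=\Theta,\qquad J^{j+1}=\varphi_m(J^j)
\end{equation}
decreases and eventually stops at a fixed point of $\varphi_m$.

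\begin{definition}
An inference rule is a \textbf{cautious equilibrium} if, for each $m$, the set $I(m)$ is the final term of \eqref{eq:seq}.
\end{definition}

By monotonicity and induction along \eqref{eq:seq}, a cautious equilibrium satisfies
\begin{equation}\label{eq:caution}
J\subseteq\varphi_m(J)\quad\Longrightarrow\quad J\subseteq I(m).
\end{equation}
Thus $I(m)$ is the largest consistent reading of $m$, given the readings of the other actions. Under any smaller reading, a consumer could take $m$ and ask for the largest reading instead. The request would be credible, and she would gain from it.

Call an action $d$ \emph{undominated} if no other action pays more than $d$ throughout $\Theta$. An action that is best at some taste is undominated, so undominated actions exist.

\begin{proposition}\label{prop:exist}
\leavevmode
\begin{enumerate}[(i)]
\item In any equilibrium, distinct actions cannot have the same nonempty set. Exactly one action $d$, the \textbf{default}, has $I(d)=\Theta$, and $I(m)\subseteq\{m>d\}$ for $m\ne d$.
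\item The default of a cautious equilibrium is undominated, and each undominated action is the default of exactly one cautious equilibrium.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $m\ne b$ and $\theta\in I(m)=I(b)$, then $m(\theta)>b(\theta)>m(\theta)$, which is absurd. Some set is nonempty, since a generic taste has a unique best action. Take $d$ with $I(d)$ maximal under inclusion. No other action's set contains $I(d)$, so $I(d)=\varphi_d(I(d))=\Theta$. The last claim follows from $I(d)\supseteq I(m)$.

(ii) If $b>d$ throughout $\Theta$, then $\varphi_b(\Theta)=\Theta$. In a cautious equilibrium this gives $I(b)=\Theta$, contrary to (i).

\emph{Existence.} Let $d$ be undominated. We assign sets one at a time, starting with $I(d)=\Theta$. The \emph{tentative set} of an unassigned action is the final term of \eqref{eq:seq}, computed using only the assigned actions. Tentative sets can only shrink as more actions are assigned, and none equals $\Theta$. At each stage take a tentative set $J$ that is maximal under inclusion, and assign it to an action $m$ that has it. If $J\ne\emptyset$ and there are several such actions, fix $\theta\in J$ and take one with the highest payoff at $\theta$.

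Suppose that $J\ne\emptyset$ and that a later action $b$ receives a set containing $J$. By maximality, both that set and the tentative set of $b$ at the present stage equal $J$. As $m$ is assigned before $b$, we get $b>m$ on $J$, contradicting the choice of $m$. So later assignments do not affect the sequence \eqref{eq:seq} for $m$. If $J=\emptyset$, the final term remains empty. The resulting rule is a cautious equilibrium.

\emph{Uniqueness.} Suppose that $I\ne I'$ are cautious equilibria with default $d$. Among the sets $I(b)$ and $I'(b)$, for actions $b$ on which the rules differ, let $J$ be maximal, say $J=I(m)$. Then $\emptyset\ne J\ne\Theta$. Let $V=\{b:I(b)\supsetneq J\}$. By maximality, also $V=\{b:I'(b)\supsetneq J\}$. By (i), $J=\{m>\max V\}$.

Observe that $I'(m)\not\supseteq J$, since $m\notin V$ and $I'(m)\ne J$. By \eqref{eq:caution} applied to $I'$, there is therefore an action $m'\ne m$ with $I'(m')=J$, and $m\le m'$ somewhere on $J$. Symmetrically, $I(m')\not\supseteq J$. Since $J=\{m'>\max V\}$, applying \eqref{eq:caution} to $I$ gives $m'\le m$ somewhere on $J$. So $m(\theta)=m'(\theta)$ for some $\theta\in J$.

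On the boundary of $J$ in $\Theta$ we have $m=\max V=m'$. Take any $\theta'\in\{m<d\}$. The segment from $\theta$ to $\theta'$ meets this boundary at a point other than $\theta$, so $m(\theta')=m'(\theta')$. The set $\{m<d\}$ is open, and it is nonempty because $d$ is undominated and $m\neq d$. Hence $m=m'$, a contradiction.
\end{proof}

\subsection{The learnability of tastes}

\begin{definition}
Let $K\subseteq\Theta$ be compact and let $\eps,\kappa>0$. An equilibrium is \textbf{$(K,\eps,\kappa)$-revealing} if there is a set $E\subseteq K$ of Lebesgue measure less than $\eps$ with the following property. For every consumer with $\theta\in K\setminus E$ and $C\le\kappa$, every optimal action $m$ satisfies $\theta\in I(m)$ and $\diam I(m)<\eps$.
\end{definition}

The parameters $K$ and $\kappa$ only describe who ends up revealing her taste. The observer does not assume that $\theta\in K$ or that $C\le\kappa$, because the sets $I(m)$ account for all consumers. By a \emph{plane} we mean a two-dimensional affine subspace. We can now state our main result.

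\begin{theorem}\label{thm:main}
The following are equivalent for a nonempty open convex set $\Theta\subseteq\R^k$.
\begin{enumerate}[(i)]
\item $k\ge2$ and $\Theta$ contains no plane.
\item For all $K,\eps,\kappa$, there is an experiment in which every cautious equilibrium is $(K,\eps,\kappa)$-revealing.
\item For all $K,\eps,\kappa$, there is an experiment in which some cautious equilibrium is $(K,\eps,\kappa)$-revealing.
\end{enumerate}
\end{theorem}

The exceptional set cannot be dropped from (ii). By Proposition~\ref{prop:exist}, a consumer's best action is the default in some cautious equilibrium, and in that equilibrium she reveals nothing.

The theorem also applies without money. Suppose that $n\ge3$ alternatives are all known to be better than nothing. Normalized utilities then form a simplex of dimension $n-1$. After adding a common function and scaling down, any experiment becomes a menu of lotteries over the alternatives and nothing. So one menu of lotteries reveals, in the above sense, the utilities of consumers whose privacy costs are small enough.

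Proposition~\ref{prop:exist} shows that (ii) implies (iii). The next two subsections prove the remaining implications.

\subsection{Limits on learning}

\begin{proposition}\label{prop:limits}
Let $I$ be a cautious equilibrium with default $d$, and let $m\ne d$ have $I(m)\ne\emptyset$.
\begin{enumerate}[(i)]
\item If $\Theta$ contains a plane, then $I(m)$ contains a line.
\item If $k=1$ or $\Theta=\R^k$, then $I(m)=\{m-d>\alpha\}$ for some $\alpha\ge0$.
\item If $\Theta=\R^k$ and all actions are linear, then $I(m)=\{m>d\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the sequence \eqref{eq:seq}, and let $V_j=\{b\ne m:I(b)\supseteq J^j\}$. Then $V_0=\{d\}$, $V_j\subseteq V_{j+1}$, and $J^{j+1}=\{m>\max V_j\}$. Every $J^j$ is nonempty.

(i) Being open and convex, $\Theta$ is invariant under translations parallel to the plane. Choose a nonzero direction $a$ parallel to the plane along which $m-d$ is constant. Suppose that $J^j$ is a union of lines in direction $a$, as it is for $j=0$. For $b\in V_j$, the function $b-d$ is nonnegative on such a line, and so it is constant along $a$. Then $m-b$ is constant along $a$, and $J^{j+1}$ is again a union of such lines.

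(ii) By induction, assume the claim for all $b\ne d$ with $I(b)\supsetneq I(m)$. Write $\zeta=m-d$. Suppose that $J^j=\{\zeta>\alpha_j\}$ with $\alpha_j\ge0$, as is true for $j=1$. Since $d$ is undominated, $\zeta$ takes the value $\alpha_j$ on $\Theta$.

Let $b\in V_j\setminus\{d\}$. Then $I(b)$ is a proper subset of $\Theta$, is of the form $\{b-d>\alpha\}$, and contains $J^j$. When $k=1$ or $\Theta=\R^k$, this forces $b-d$ to be an increasing affine function of $\zeta$. So the sets $I(b)$, $b\in V_j$, are nested. Let $b^*$ have the smallest one. On $I(b^*)$, and hence on the closure of $J^j$ in $\Theta$, we have $\max V_j=b^*$. Thus $J^{j+1}=J^j\cap\{m>b^*\}$.

Where $\zeta=\alpha_j$, we have $m=\max V_{j-1}\le b^*$. So $m-b^*$ is an affine function of $\zeta$ that is nonpositive at $\alpha_j$ and positive at some larger value. It is therefore increasing, and $J^{j+1}=\{\zeta>\alpha_{j+1}\}$ with $\alpha_{j+1}\ge\alpha_j$.

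(iii) Here $I(m)$ is a cone, so $\alpha=0$.
\end{proof}

Part (iii) covers an observer who knows nothing about the consumer's utility function. However many menus he offers, and however he adapts them, he learns at most that she prefers her whole history of choices to the default history. The example of the quadrant shows that caution is needed for this conclusion.

\begin{proof}[Proof of Theorem~\ref{thm:main}, (iii) implies (i)]
If $\Theta$ contains a plane, every nonempty $I(m)$ has infinite diameter. If $k=1$, every nonempty $I(m)$ extends to an end of the interval $\Theta$. In either case (iii) fails when $K$ has positive measure and $\eps$ is small.
\end{proof}

\subsection{An experiment that reveals everything}

The observer draws conclusions by comparing an action with others that reveal less. To confine $\theta$ to a small set, he needs many such comparisons, with actions whose own sets are large. We therefore build a quadratic scoring rule \cite{Brier} in which the sets of different reports cross one another, whatever the default is. We then add a hedged version of each report, which is slightly less revealing. Turning down a hedge reveals a little extra. That makes the report more revealing than its neighbors, so that it may be compared with all of them, and its set collapses.

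\begin{proof}[Proof of Theorem~\ref{thm:main}, (i) implies (ii)]
Let $K$ be nonempty. It suffices to find $M$ and \emph{some} $\kappa>0$ such that every cautious equilibrium has a set $E\subseteq K$ of measure less than $\eps$ with
\begin{equation}\label{eq:goal}
\theta_0\in (K\setminus E)\cap I(m)\ \text{ and }\ m(\theta_0)\ge\max_{b\in M}b(\theta_0)-\kappa
\quad\Longrightarrow\quad \diam I(m)<\eps.
\end{equation}
Indeed, scaling all actions preserves the cautious equilibria and turns $\kappa$ into any prescribed number. Now add to $E$ the null set of tastes at which two actions tie. If $\theta_0\in K\setminus E$ and $C\le\kappa$, an optimal action $m$ beats every other $b$ with $I(b)\supseteq I(m)$ at $\theta_0$. It therefore satisfies both hypotheses of \eqref{eq:goal}.

\medskip\noindent\emph{Step 1: coordinates.}
The gradients of the affine functions that are positive on $\Theta$ span a space of dimension at least $k-1$. Otherwise $\Theta$, an intersection of open half-spaces, would contain a plane. Including the constant function, there are thus linearly independent affine functions $p_1,\dots,p_k$ that are positive on $\Theta$. Complete them to a basis of the affine functions with $p_0$, and let $p=p_1+\dots+p_k$. The projective map
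\[
\pi=(p_0/p,\ p_1/p,\ \dots,\ p_{k-1}/p)
\]
is a diffeomorphism of $\Theta$ onto an open convex set on which all coordinates but the first are bounded. An affine function $m'$ on this set corresponds to the affine function $p\cdot(m'\circ\pi)$ on $\Theta$. Comparisons between actions are preserved, and hence so are cautious equilibria. On a compact neighborhood of $K$, the map $\pi$ is bi-Lipschitz and $p$ is bounded away from zero. So it is enough to prove \eqref{eq:goal}, for all $K$ and $\eps$, in the new coordinates.

Write $\theta=(x,y,z)$ with $z\in\R^{k-2}$, where $y$ and $z$ are bounded on $\Theta$. Translate so that $0\in\Theta$ and $y>0$ on $K$. This is possible since $\Theta$ is open and $K$ is compact. Let $|y|\le Y$ on $\Theta$. Let $K'\subseteq\Theta$ be a compact neighborhood of $K$ on which $y\ge y_0>0$. Put $\xi=x/y$ on $K'$, and choose $T$ with $|\xi|\le T-1$ there.

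\medskip\noindent\emph{Step 2: the experiment.}
Choose $\rho\in(0,1/2)$ so small that, for every real $s$, the set
\[
E_s=\{\theta\in K:|\xi(\theta)-s|\le4\rho\}
\]
has measure less than $\eps$. Let $\gamma=y_0\rho^2/4$, and fix a dense sequence $w_1,w_2,\dots$ in $K'$. For small $\delta>0$ set
\[
\eta=\delta^{3/2},\qquad \tau=\delta^2,\qquad N=\lceil\delta^{-1/8}\rceil,\qquad \kappa=\tau\gamma/2,\qquad \G=\delta\mathbb Z\cap[-T,T].
\]
Assign points $w(t)$ to the elements $t\in\G$ by running cyclically through $w_1,\dots,w_N$. For $t,r\in\G$ define
\begin{align*}
f_t(\theta)&=2tx-t^2y,\\
g_t(\theta)&=f_t(\theta)+\eta\bigl(2w(t)\cdot\theta-|w(t)|^2\bigr),\\
h_{t,r}(\theta)&=(1-\tau)g_t(\theta)+\tau\bigl(g_r(\theta)+\gamma\bigr).
\end{align*}
Let $M_t=\{g_t\}\cup\{h_{t,r}:|t-r|\ge\rho\}$ and $M=\bigcup_{t\in\G}M_t$.

Below, $O(\cdot)$ and $o(1)$ refer to $\delta\to0$. These estimates, and the constants $c_i$, are uniform over equilibria, tastes and elements of $\G$. For $b\in M_t$,
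\begin{equation}\label{eq:err}
b-g_t=O(\tau)(1+|\theta|),\qquad b-f_t=O(\eta)(1+|\theta|).
\end{equation}
As $\eta=o(\delta)$, the sets $M_t$ are disjoint. On $K'$,
\begin{equation}\label{eq:score}
g_t=y\xi^2+\eta|\theta|^2-y(t-\xi)^2-\eta|\theta-w(t)|^2 .
\end{equation}

Fix a cautious equilibrium. Let its default $d$ belong to $M_s$, and take $E=E_s$. Let $\theta_0$ and $m\in M_t$ satisfy the hypotheses of \eqref{eq:goal}. Compare $m$ with $g_{t'}$, where $t'$ is the grid point nearest to $\xi(\theta_0)$. By \eqref{eq:err} and \eqref{eq:score}, $t=\xi(\theta_0)+o(1)$. Hence $|t-s|\ge3\rho$. Also, if $|t-r|\ge\rho$, then
\[
g_t(\theta_0)-g_r(\theta_0)\ge y_0\rho^2-o(1)\ge2\gamma,
\]
so that $h_{t,r}(\theta_0)\le g_t(\theta_0)-\tau\gamma<g_t(\theta_0)-\kappa$. Therefore $m=g_t$. We must show that $\diam I(g_t)=o(1)$.

Assume that $t>s$. The other case follows by reversing the signs of $x$ and of all indices. Put $\ell=2x-(t+s)y$. Then $1+|\theta|=O(1+|\ell|)$ on $\Theta$, and for all $t',t''\in\G$,
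\begin{equation}\label{eq:diff}
f_{t'}-f_{t''}=(t'-t'')\bigl(\ell+(t+s-t'-t'')y\bigr).
\end{equation}
In particular, if $t+\sigma\in\G$, $|\sigma|\le\rho$ and $b\in M_s$, then $t+\sigma-s\ge2\rho$ and
\begin{equation}\label{eq:cap}
g_{t+\sigma}-b=(t+\sigma-s)(\ell-\sigma y)+O(\eta)(1+|\ell|).
\end{equation}
Taking $\sigma=0$ shows that $\ell\ge-o(1)$ wherever $g_t\ge b$. In particular, this holds on $I(g_t)\subseteq\{g_t>d\}$.

\medskip\noindent\emph{Step 3: every report far from the default has a version with a large set.}
For $t'\in\G$ with $|t'-s|\ge2\rho$, let $H_{t'}=\{g_{t'}>\max M_s\}$. We claim that
\begin{enumerate}[(a)]
\item if $I(b)\supseteq H_{t'}$, then $b\in M_s\cup M_{t'}$;
\item some $b\in M_{t'}$ has $I(b)\supseteq H_{t'}$.
\end{enumerate}
For (a), let $b\in M_{t''}$ with $t''\notin\{s,t'\}$. Consider the point $(x,y,0)$ that solves
\begin{align*}
2x-(t'+s)y&=c_0|t''-t'|\sgn(t'-s),\\
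2x-(t''+s)y&=-c_0|t''-t'|\sgn(t''-s).
\end{align*}
It has $|y|\le2c_0$ and $|x|\le3c_0T$, so it lies in $\Theta$ if the constant $c_0>0$ is small. At this point,
\begin{align*}
f_{t'}-f_s&=c_0|t''-t'|\,|t'-s|\ge c_0\rho\delta,\\
f_{t''}-f_s&=-c_0|t''-t'|\,|t''-s|\le-c_0\rho\delta.
\end{align*}
The last inequality holds because $|t''-t'|$ and $|t''-s|$ are both at least $\delta$ and sum to at least $2\rho$. Since $\eta=o(\delta)$, the point lies in $H_{t'}$ and has $b<d$. So it is not in $I(b)$, which proves (a).

If (b) failed, then by (a) only actions in $M_s$ would have sets containing $H_{t'}$. Then $H_{t'}\subseteq\varphi_{g_{t'}}(H_{t'})$, and \eqref{eq:caution} would give $I(g_{t'})\supseteq H_{t'}$, a contradiction.

\medskip\noindent\emph{Step 4: some hedge reveals less than $g_t$.}
Let $V=\{b\ne g_t:I(b)\supseteq I(g_t)\}$ and $D=\max V$, so that $I(g_t)=\{g_t>D\}$. Suppose that $V\subseteq M_s$, and let $h=h_{t,s}$. On $\{g_t\ge D\}$, equation \eqref{eq:cap} gives $1+|\ell|=O(1+g_t-D)$. By \eqref{eq:err}, on this set
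\begin{align*}
h-D&=(1-\tau)(g_t-D)+\tau\gamma+\tau(g_s-D)\\
&\ge(1-\tau)(g_t-D)+\tau\gamma-O(\tau^2)(1+g_t-D)>0.
\end{align*}
The set $I(g_t)$ is neither empty nor $\Theta$, so it has a boundary point in $\Theta$, where $g_t=D$. Hence $J=\{h>D\}$ strictly contains $I(g_t)$. Every action whose set contains $J$ therefore lies in $V$, and so $J\subseteq\varphi_h(J)$. By \eqref{eq:caution}, $I(h)\supseteq J$. Thus $h\in V\subseteq M_s$, which is false.

So $V\not\subseteq M_s$. In the sequence \eqref{eq:seq} for $g_t$, take the first $j$ such that $I(b)\supseteq J^j$ for some $b\notin M_s\cup\{g_t\}$. Only actions in $M_s$ were used to compute $J^j$, so $J^j\supseteq H_t$. By (a), $b=h_{t,r}$ for some $r$. Since $g_t>h_{t,r}$ on $I(g_t)$, we conclude that
\begin{equation}\label{eq:hedge}
g_t-g_r>\gamma\quad\text{on }I(g_t).
\end{equation}

\medskip\noindent\emph{Step 5: $\ell$ is bounded away from zero on $I(g_t)$.}
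Let $c_1=\gamma/(8T)$ and $c_2=\gamma/(8T^2)$, and let $Z=I(g_t)\cap\{\ell<c_1\}$. On $Z$ we have $|\ell|\le c_1$, so $\theta=O(1)$. By \eqref{eq:diff} and \eqref{eq:hedge},
\[
(t-r)\bigl(\ell+(s-r)y\bigr)>\gamma-o(1)\quad\text{on }Z,
\]
and hence $(t-r)(s-r)y>\gamma/2$ there. So there is a sign $\chi\in\{-1,1\}$ such that $\chi y\ge c_2$ throughout $Z$.

Let $c_3=\min\{\rho/2,\ c_1/(4Y)\}$. Choose $\sigma$ of sign $-\chi$ with $c_3\le|\sigma|\le2c_3$ and $t+\sigma\in\G$. On $I(g_t)\setminus Z$ we have $\ell-\sigma y\ge\ell/2\ge c_1/2$. On $Z$ we have $\ell-\sigma y\ge c_2c_3-o(1)$. In both cases \eqref{eq:cap} shows that the point lies in $H_{t+\sigma}$. By (b), some $b\in M_{t+\sigma}$ has $I(b)\supseteq I(g_t)$, so $g_t>b$ on $I(g_t)$. By \eqref{eq:diff}, on $Z$
\[
-o(1)<f_t-f_{t+\sigma}=|\sigma|\bigl(\chi\ell-(t+\sigma-s)\chi y\bigr)\le|\sigma|\bigl(|\ell|-2\rho c_2\bigr).
\]
Since $|\sigma|\ge c_3$ and $\ell\ge-o(1)$, it follows that $\ell\ge\rho c_2$ on $Z$. Therefore $\ell\ge c_4=\min\{c_1,\rho c_2\}$ on all of $I(g_t)$.

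\medskip\noindent\emph{Step 6: the set collapses.}
Let $c_5=\min\{\rho,\ c_4/(2Y)\}$, and let $t'=t+\sigma\in\G$ with $0<|\sigma|\le c_5$. On $I(g_t)$ we have $\ell-\sigma y\ge\ell/2\ge c_4/2$, so $I(g_t)\subseteq H_{t'}$ by \eqref{eq:cap}. By (b), $g_t$ beats some member of $M_{t'}$ throughout $I(g_t)$. By \eqref{eq:err},
\begin{equation}\label{eq:beat}
g_t\ge g_{t'}-O(\tau)\quad\text{on }I(g_t)\cap K',\qquad\text{for all }t'\in\G\text{ with }|t'-t|\le c_5 .
\end{equation}

Choose $c_6>0$ so that every point within $c_6$ of $\theta_0$ lies in $K'$ and has $|\xi-\xi(\theta_0)|\le c_5/2$. Let $\theta\in I(g_t)$ be such a point. Any $N$ consecutive grid points carry all of $w_1,\dots,w_N$. So there is $t'\in\G$ within $N\delta$ of $\xi(\theta)$ for which $w(t')$ is the nearest of these points to $\theta$. Then $|t'-t|\le c_5$ and $|\theta-w(t')|=o(1)$. By \eqref{eq:score} and \eqref{eq:beat},
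\[
|\theta-w(t)|^2\le|\theta-w(t')|^2+\frac{O(N^2\delta^2)+O(\tau)}{\eta}=o(1).
\]
This applies to $\theta_0$ as well. So every point of $I(g_t)$ within $c_6$ of $\theta_0$ is within $o(1)$ of $\theta_0$. As $I(g_t)$ is convex and contains $\theta_0$, its diameter is $o(1)$. Taking $\delta$ small enough proves \eqref{eq:goal}.
\end{proof}

\section{Related work}

The question, the preferences of Section~\ref{s.model} and the impossibility result for the naive rule are due to Cummings, Echenique and Wierman~\cite{CEW}.

The closest work on equilibrium is that of Gradwohl and Smorodinsky~\cite{GS}, who point out that the model of \cite{CEW} does not tie the observer's inferences to the consumer's best response. They study a Bayesian observer and a consumer who cares about his posterior, and they characterize when all types can pool on one action. Cummings, Ligett, Pai and Roth~\cite{CLPR} show that adding privacy protection can have unexpected effects in equilibrium. Bernheim~\cite{Bernheim} derives conformity from a concern for esteem. These papers fix a prior and a specification of payoffs. We ask what can be deduced without either. In our equilibria the default is safe even though other actions are taken by some consumers.

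In mechanism design, Gradwohl~\cite{Gradwohl} studies implementation with agents who care about the information revealed. Haupt and Hitzig~\cite{HH} and Eilat, Eliaz and Mu~\cite{EEM} treat privacy as a constraint on what the designer learns. Nissim, Orlandi and Smorodinsky~\cite{NOS} and Chen et al.~\cite{CCKMV} obtain truthful mechanisms by adding noise and bounding privacy costs. Our observer sees the action exactly, and his inferences do not use any such bound.

The behavior in Proposition~\ref{prop:test} is a form of the status quo bias axiomatized by Masatlioglu and Ok~\cite{MO}, in whose model the status quo is exogenous. Our refinement adapts familiar ideas. The credible request for a larger set is in the spirit of Farrell's neologisms~\cite{Farrell}. The exclusion of self-supporting conclusions parallels the stable model semantics of Gelfond and Lifschitz~\cite{GL}. The sequence \eqref{eq:seq} is the standard computation of the greatest fixed point of a monotone map \cite{Tarski}.

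\section{Concluding remarks}

When Alice and BB understand each other, she always has one way to reveal nothing, and every other choice she makes reveals something. If BB merely offers menus, he learns that what she took is better than the default. If he designs the interaction and reasons cautiously, the outcome depends on what he knew beforehand. An observer who knew nothing learns a single inequality. An observer who can rule out every plane of tastes, in two or more dimensions, can learn almost any taste as precisely as he likes, provided that the stakes outweigh her concerns.

Some questions remain. We do not know whether part (ii) of Theorem~\ref{thm:main} can be strengthened to cover equilibria that are not cautious. Our experiment is large and its payoff differences are fine, and we have not determined the least stakes needed for a given precision. Finally, our observer deals in certainties and sees choices exactly. Noisy observation, and consumers who mind what is merely probable, call for a different analysis.

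\begin{thebibliography}{99}

\bibitem{Bernheim}
B.~D. Bernheim.
\newblock A theory of conformity.
\newblock {\em Journal of Political Economy}, 102(5):841--877, 1994.

\bibitem{Brier}
G.~W. Brier.
\newblock Verification of forecasts expressed in terms of probability.
\newblock {\em Monthly Weather Review}, 78(1):1--3, 1950.

\bibitem{CCKMV}
Y.~Chen, S.~Chong, I.~A. Kash, T.~Moran, and S.~Vadhan.
\newblock Truthful mechanisms for agents that value privacy.
\newblock {\em ACM Transactions on Economics and Computation}, 4(3), 2016.

\bibitem{CEW}
R.~Cummings, F.~Echenique, and A.~Wierman.
\newblock The empirical implications of privacy-aware choice.
\newblock {\em Operations Research}, 64(1):67--78, 2016. arXiv:1401.0336.

\bibitem{CLPR}
R.~Cummings, K.~Ligett, M.~M. Pai, and A.~Roth.
\newblock The strange case of privacy in equilibrium models.
\newblock In {\em ACM Conference on Economics and Computation}, 2016. arXiv:1508.03080.

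\bibitem{EEM}
R.~Eilat, K.~Eliaz, and X.~Mu.
\newblock Bayesian privacy.
\newblock {\em Theoretical Economics}, 16(4), 2021.

\bibitem{Farrell}
J.~Farrell.
\newblock Meaning and credibility in cheap-talk games.
\newblock {\em Games and Economic Behavior}, 5(4):514--531, 1993.

\bibitem{GL}
M.~Gelfond and V.~Lifschitz.
\newblock The stable model semantics for logic programming.
\newblock In {\em International Conference and Symposium on Logic Programming}, pages 1070--1080, 1988.

\bibitem{Gradwohl}
R.~Gradwohl.
\newblock Privacy in implementation.
\newblock {\em Social Choice and Welfare}, 50(3):547--580, 2018.

\bibitem{GS}
R.~Gradwohl and R.~Smorodinsky.
\newblock Perception games and privacy.
\newblock {\em Games and Economic Behavior}, 104:293--308, 2017. arXiv:1409.1487.

\bibitem{HH}
A.~Haupt and Z.~Hitzig.
\newblock Contextually private mechanisms.
\newblock arXiv:2112.10812.

\bibitem{MO}
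Y.~Masatlioglu and E.~A. Ok.
\newblock Rational choice with status quo bias.
\newblock {\em Journal of Economic Theory}, 121(1):1--29, 2005.

\bibitem{NOS}
K.~Nissim, C.~Orlandi, and R.~Smorodinsky.
\newblock Privacy-aware mechanism design.
\newblock In {\em ACM Conference on Electronic Commerce}, pages 774--789, 2012.

\bibitem{SPU}
A.~Seshadri, A.~Peysakhovich, and J.~Ugander.
\newblock Discovering context effects from raw choice data.
\newblock In {\em International Conference on Machine Learning}, 2019.

\bibitem{Tarski}
A.~Tarski.
\newblock A lattice-theoretical fixpoint theorem and its applications.
\newblock {\em Pacific Journal of Mathematics}, 5(2):285--309, 1955.

\end{thebibliography}

\end{document}
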